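\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\h}{\mathfrak h}
\newcommand{\rr}{\mathfrak r}
\newcommand{\C}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lm}{Lemma}
\newtheorem*{cor}{Corollary}

\title[Semi-invariants of contractions in classical types]{Symmetric semi-invariants for In\"on\"u-Wigner contractions in classical types.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\p=\rr\oplus\m$ be a parabolic subalgebra of a classical simple Lie algebra, with Levi factor $\rr$ and nilradical $\m$, and let $\tilde\p=\rr\ltimes\m^a$ be the contraction in which $\m$ becomes abelian. We determine when the algebra $Sy(\tilde\p)$ of symmetric semi-invariants is polynomial, for all $\p$ in types B, C, D and for all $\p$ with symmetric Levi blocks in type A. For these $\p$ we prove that $Sy(\tilde\p)$ is always a polynomial algebra over $S(\m)^{\rr'}$, so that it is finitely generated and Gorenstein. We then list the $\p$ for which $S(\m)^{\rr'}$ is itself polynomial.
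\end{abstract}

\maketitle

\section{Introduction.}

We work over $\C$.

\subsection{The aim of the paper.}

Let $\p=\rr\oplus\m$ be a Levi decomposition of a proper parabolic subalgebra of a simple Lie algebra $\g$. Keeping the action of $\rr$ on $\m$ and setting all brackets inside $\m$ to zero gives the In\"on\"u-Wigner contraction $\tilde\p=\rr\ltimes\m^a$. Its semi-invariants span the algebra $Sy(\tilde\p)=S(\tilde\p)^{\tilde\p'}$, where a prime denotes a derived subalgebra. The problem is to decide when $Sy(\tilde\p)$ is polynomial.

Fauquant-Millet began this study in \cite{F1} with a lower bound for the character of $Sy(\tilde\p)$, valid for every $\p$. Combining it with adapted pairs, she proved polynomiality for two families. The first consists of the maximal parabolic subalgebras of even index in type B \cite{F2}. The second consists of those in type A with three blocks of sizes $n,w,n$, where $w\ne n$ \cite{F3}. The case $w=n$ is left open in \cite{F3}, which also points out that polynomiality can fail when there are many blocks. If $\m$ is abelian then $\tilde\p=\p$, and in classical types polynomiality is known by \cite{FJ}, \cite{FL}. Panyushev and Yakimova treated semi-direct products $\mathfrak a\ltimes V$ with $\mathfrak a$ simple \cite{PY2}, \cite{PY3}, \cite{Y}. Their results cover some $\p$ with $\rr'$ simple, notably those with $\rr'=\spp_w$ or $\so_w$. As far as we know, even finite generation has not been established for general $\p$ in any classical series.

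We solve the problem for every $\p$ in types B, C, D, and for every $\p$ in type A whose sequence of blocks is symmetric. We do not treat the exceptional types or the other parabolic subalgebras in type A, and we do not construct Weierstrass sections.

\subsection{The method.}\label{main}

Say that $\p$ has \emph{type} $(n_1,\dots,n_k;w)$ in the following cases. For $\g$ symplectic or orthogonal, $\p$ stabilizes an isotropic flag with successive quotients of dimensions $n_1,\dots,n_k$, and $\rr=\gl_{n_1}\times\dots\times\gl_{n_k}\times\g_w$ with $\g_w=\spp_w$ or $\so_w$. In the orthogonal case we take $w\neq2$, since $(\dots;2)$ is the same as $(\dots,1;0)$. For $\g$ of type A, the blocks have sizes $n_1,\dots,n_k,w,n_k,\dots,n_1$, with $w\ge0$. Put $B=S(\m)^{\rr'}$.

\begin{itemize}
\item We regard a semi-invariant as a family of invariants of the stabilizers $\rr_x$, $x\in\m^*$, following Ra\"\i s \cite{R} and Panyushev--Yakimova \cite{PY1}, \cite{PY3}. Section \ref{not} gives a criterion for generation over $B$. It requires control of $\rr_x$ along every hypersurface of $\m^*$.
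\item In Section \ref{large} we show that a sufficiently large factor of $\rr$ contributes a classical subalgebra to $\rr_x$. Its invariants extend to bordered determinants which stay independent along all hypersurfaces.
\item In Sections \ref{stab} and \ref{struct} we show that the rest of the generic stabilizer is central. It is spanned by covariants, which give semi-invariants as in \cite{PY1}.
\item In Sections \ref{pos} and \ref{neg} we decide when $B$ is polynomial. The negative cases use the slice method of \cite{KPV}, \cite{S}. For $\rr'$ simple this question is also answered by the tables of \cite{S}, which we do not use.
\item Section \ref{typeA} deals with type A.
\end{itemize}

\begin{thm}
Let $\g$ be a classical simple Lie algebra and let $\p$ be of type $(n_1,\dots,n_k;w)$.
\begin{enumerate}
\item[(i)] $Sy(\tilde\p)=B[F_1,\dots,F_N]$, with $F_1,\dots,F_N$ algebraically independent over $B$.
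\item[(ii)] $Sy(\tilde\p)$ is a polynomial algebra if and only if $k=1$ or the type appears below.
\end{enumerate}
\[
\begin{array}{c|l|l}
\g&\text{type}&\text{conditions}\\ \hline
{\rm A}&(1^k;w)&w\le1\text{ or }k<w\\
&(1,n;0)&n\ge3\\ \hline
{\rm C}&(1^k;w)&w=0\text{ or }k\le w+1\\
&(1,n;0)&n\ge3\\ \hline
{\rm B,D}&(1^k;w)&w\le1\text{ or }k<w\\
&(1^h,n,1^l;w)&n\ge2,\ w\le1,\ h+2l+w\le\min(3,\,n+1-h)\\
&(2,n;0)&n\ge2\\
&(n,2;0)&n\text{ even}
\end{array}
\]
\end{thm}

Since $B$ is an algebra of invariants of a connected semisimple group, (i) implies that $Sy(\tilde\p)$ is finitely generated and Gorenstein, with rational singularities. It also implies that $Sy(\tilde\p)$ is polynomial exactly when $B$ is. The symmetry assumption in type A cannot be dropped from (i), see \ref{rem}.

\section{Notation.}\label{not}

\subsection{The module $\m^*$.}

Until Section \ref{typeA}, $\g$ is symplectic or orthogonal. Write its standard module as $V\oplus W\oplus V^*$, with $V=V_1\oplus\dots\oplus V_k$, $\dim V_i=n_i$ and $\dim W=w$. We call the $V_i$ \emph{blocks}. Then $\rr=\bigoplus\gl(V_i)\oplus\g(W)$, and $\rr'$ is the Lie algebra of $R'=\prod SL(V_i)\times G(W)$, where $G(W)=Sp(W)$ or $SO(W)$.

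A bilinear form has \emph{sign} $1$ if it is symmetric and $-1$ if it is alternating. Put $\eta=1$ for $\g$ symplectic and $\eta=-1$ for $\g$ orthogonal. A point of $\m^*$ is a triple $x=(q,u,y)$, where
\begin{itemize}
\item $q=(q_{ij})$ is a form of sign $\eta$ on $V$,
\item $u=(u_{ij})_{i<j}$ consists of linear maps $u_{ij}:V_i\to V_j$,
\item $y:V\to W$ is a linear map.
\end{itemize}
Let $g$ be the pull-back by $y$ of the form on $W$. It has sign $-\eta$. Viewing forms as maps $V\to V^*$, we write $g=y^\dagger y$ with $y^\dagger:W\to V^*$. An alternating form of maximal rank in odd dimension has its kernel spanned by the vector of its submaximal Pfaffians, which we denote by $e$.

A property holds for \emph{general} $x$ if it holds on a dense open set. It holds for \emph{almost all} $x$ if it holds outside a closed set of codimension at least two. We use freely the first and second fundamental theorems for the classical groups and Chevalley's theorem, see \cite{PV}.

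\subsection{Restriction to fibres.}\label{fibres}

For $F\in S(\tilde\p)=\C[\rr^*\times\m^*]$, put $F^x=F(\cdot,x)\in S(\rr)$. The group $\exp\m$ fixes $x$ and translates $\xi\in\rr^*$ by the annihilator of $\rr_x$. Hence $F\in Sy(\tilde\p)$ if and only if $F$ is $R'$-invariant and $F^x\in S(\rr_x)$ for general $x$. In that case $F^x$ is invariant under $\rr_x\cap\rr'$.

By a \emph{covariant} we mean an $R'$-equivariant polynomial map $\theta:\m^*\to\rr$ with $\theta(x)\in\rr_x$. We identify it with the element $(\xi,x)\mapsto\xi(\theta(x))$ of $Sy(\tilde\p)$.

\begin{lm}
Let $X$ be a vector space and let $\rho:X\to Y$ be either a linear surjection or a non-constant polynomial function. Suppose that $F_1,\dots,F_N\in\C[X]$ are algebraically independent on almost all fibres of $\rho$. If $F\in\C[X]$ restricts on a general fibre to a polynomial in the $F_j$, then $F\in\C[Y][F_1,\dots,F_N]$.
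\end{lm}

\begin{proof}
As $\C$ is uncountable, the degree of this polynomial is bounded on a Zariski dense subset of $Y$. So $F=\sum c_\nu F^\nu$, a finite sum over monomials $F^\nu$ in the $F_j$, with $c_\nu\in\C(Y)$. Suppose that some $c_\nu$ has a pole along an irreducible hypersurface $D$. Multiply by the least power of the equation of $D$ which removes these poles, and restrict to a general fibre over $D$. This gives a non-trivial relation between the $F_j$, a contradiction.
\end{proof}

Apply this to the projection $\rr^*\times\m^*\to\m^*$, with $F,F_j\in Sy(\tilde\p)$. The $c_\nu$ are unique, so they lie in $B$. Thus part (i) of the Theorem follows once we have $F_j\in Sy(\tilde\p)$ with the following two properties.
\begin{enumerate}
\item[(G)] For general $x$, the algebra $\C[F_1^x,\dots,F_N^x]$ contains $S(\rr_x)^{\rr_x\cap\rr'}$.
\item[(I)] For almost all $x$, the $F_j^x$ are algebraically independent.
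\end{enumerate}

\section{Invariants attached to a large factor.}\label{large}

\subsection{Pencils of forms.}\label{pencil}

Let $Z$ be a space of dimension $d\ge1$ with a form $b$ of sign $\varepsilon$. Let $\mathscr W$ be the space of forms of sign $-\varepsilon$ on $Z$. Its dual is spanned by the tensors $z\otimes z'-\varepsilon z'\otimes z$. Contracting such a tensor with $b$ gives the endomorphism
\begin{equation}\label{azz}
a_{z,z'}=z\,b(z',\cdot)-\varepsilon z'\,b(z,\cdot),
\end{equation}
which has trace zero and preserves $b$ infinitesimally.

For $\omega\in\mathscr W$ write $\det(\omega+tb)=\sum_jp_j(\omega)t^{d-j}$. By transposition, $p_j=0$ unless $(-1)^j=\varepsilon^d$. The \emph{basic polynomials} are the $p_j$ of this parity with $j\geq1$, where $p_d$ is replaced by $\Pf\omega$ if $b$ is symmetric and $d$ is even. One of them is linear if $b$ is alternating and $d$ is odd, or if $b$ is symmetric and $d=2$. Otherwise none is.

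Call $b$ \emph{admissible} if it is symmetric of corank at most one, or alternating of corank at most two.

\begin{lm}
Let $b$ be admissible. Let $\mathscr W'$ be $\mathscr W$ or, if $b$ is alternating, a hyperplane $\{\omega(z_0,z_0)=0\}$ with $z_0\neq0$ in the radical of $b$.
\begin{enumerate}
\item[(i)] The non-linear basic polynomials are algebraically independent on $\mathscr W'$.
\item[(ii)] Suppose that $b$ is alternating, and that $d$ is odd or $\mathscr W'=\mathscr W$. Then no non-zero linear form on $\mathscr W'$ is algebraic over the non-linear basic polynomials.
\item[(iii)] If $b$ has maximal rank, the basic polynomials generate the invariants of the $a_{z,z'}$ in $\C[\mathscr W]$.
\end{enumerate}
\end{lm}

\begin{proof}
For $b$ non-degenerate, (i) and (iii) are Chevalley's theorem.

(i) Let $b$ be degenerate. We may assume that a non-linear basic polynomial exists. Write $Z=Z_0\perp Z_1$ with $b$ non-degenerate on $Z_1$. Here $\dim Z_0=3$ if $b$ is alternating and $d$ is odd, and $\dim Z_0=2$ otherwise. Choose a non-degenerate form $\omega_0$ of sign $-\varepsilon$ on $Z_0$, with $\omega_0(z_0,z_0)=0$ for the given radical vector, if any. Then $\det(\omega_0+tb|_{Z_0})=\det\omega_0$. For $\omega=\omega_0\oplus\omega_1$ we get
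\[
\det(\omega+tb)=\det\omega_0\cdot\det(\omega_1+tb|_{Z_1}).
\]
Rescaling $\omega_0$ and varying $\omega_1$ proves (i).

(ii) Let $Z_1$ be a complement to the radical. The connected group $Sp(Z_1)\times SL(\operatorname{rad}b)$ fixes the basic polynomials, hence fixes every function algebraic over them. For $d$ even it fixes no non-zero linear form. For $d$ odd it fixes only the multiples of $p_1$, which is proportional to $\omega(z_0,z_0)$. This form vanishes on the hyperplane. On $\mathscr W$ it is independent of $p_3,p_5,\dots$, because these are independent on $\{p_1=0\}$ by (i).

(iii) It remains to treat $b$ alternating and $d$ odd. The $a_{z,z'}$ generate the group $Sp(Z_1)\ltimes\Hom(Z_1,\C z_0)$. It brings every $\omega$ with $p_1(\omega)\ne0$ to block diagonal form. So an invariant is a polynomial in $p_1^{\pm1},p_3,p_5,\dots$. Negative powers of $p_1$ are excluded by (i) applied to the hyperplane.
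\end{proof}

\subsection{Large factors.}\label{factor}

From now on assume $(k,w)\ne(1,0)$. The components of $x$ moved by $GL(V_i)$ are the form $q_{ii}$, covectors $\phi_1,\dots,\phi_r$ on $V_i$ and vectors $v_1,\dots,v_s$ in $V_i$, where
\[
r=\sum_{j<i}n_j+2\sum_{j>i}n_j+w\ge1,\qquad s=\sum_{j<i}n_j .
\]
The covectors come from $q_{ij}$ $(j\ne i)$, from $u_{ij}$ $(j>i)$ and from $y$. The vectors come from $u_{ji}$ $(j<i)$.

To each factor of $\rr$ we attach a space $E$, a form $b$ on $E$ and a list $\Lambda$ of linear forms on $E$:
\begin{itemize}
\item $E=V_i$, $b=q_{ii}$, and $\Lambda$ consists of the $\phi_\alpha$ and the $b(v_\beta,\cdot)$;
\item $E=W$, $b$ is its given form, and $\Lambda$ consists of the components of $y^\dagger$.
\end{itemize}
Let $Z=Z_x$ be the common kernel of $\Lambda$, and put $d=\dim E-|\Lambda|$. Call $E$ \emph{large} if $d\ge1$. This means $n_i>2\sum_{j\ne i}n_j+w$ or $w>\dim V$, so at most one factor is large.

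Formula \eqref{azz} defines an element of $\rr'$ for all $z,z'\in E$. It lies in $\rr_x$ when $z,z'\in Z_x$. If $E$ is large, let $\h_x$ be the span of the $a_{z,z'}$ with $z,z'\in Z_x$. If no factor is large, put $\h_x=0$.

\begin{lm}
\begin{enumerate}
\item[(i)] Let $E$ be large. For almost all $x$, the forms in $\Lambda$ are independent, $b|_Z$ is admissible, and the surjection $\mathscr W^*\to\h_x$ has kernel $0$ or $\C z_0^2$ with $z_0\in\operatorname{rad}b$. A non-zero kernel occurs only in the orthogonal types $(n;1)$ and $(1,n;0)$. For general $x$ the kernel is zero and $b|_Z$ has maximal rank.
\item[(ii)] For general $x$, an element of $\rr_x$ which lies in a single factor of $\rr$ belongs to $\h_x$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) First let $b$ be non-degenerate and let $\Lambda$ be a list of arbitrary linear forms. They are dependent in codimension $d+1\geq2$. Where they are independent, the map sending them to their Gram matrix is a submersion, and that matrix has the same corank as $b|_Z$. So $b|_Z$ is admissible outside codimension two, and has maximal rank in general. This settles $E=W$.

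Let $E=V_i$ and $K=\operatorname{rad}b$. Suppose that the $\phi_\alpha$ separate the points of $K$, that is, $Z\cap K=0$. Fix $b$, and fix $\dim K$ of the $\phi_\alpha$ whose common kernel $E_0$ is a complement to $K$. The other members of $\Lambda$ restrict to arbitrary forms on $E_0$, where $b$ is non-degenerate. So the previous paragraph applies. Moreover $\mathscr W^*\to\h_x$ is injective, since a tensor in its kernel lies in $(Z\cap K)^{\otimes2}$.

The locus $Z\cap K\ne0$ has codimension at least two, unless $b$ is alternating and $r=1$. This exception gives the types $(n;1)$ and $(1,n;0)$. There the locus is the irreducible hypersurface $\Pf b=0$ ($n$ even) or $\phi_1(e)=0$ ($n$ odd). At its general point $Z\cap K$ is a line $\C z_0$, and $b$ has corank one ($n$ even) or two ($n$ odd) on $\ker\phi_1$. In type $(n;1)$ we have $Z=\ker\phi_1$. In type $(1,n;0)$, the form $b(v_1,\cdot)$ cuts out a hyperplane $Z$ of $\ker\phi_1$, on which the corank is two ($n$ even) or one ($n$ odd). This proves (i).

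(ii) The same reduction shows that, for any factor and general $x$, we have $Z\cap K=0$, and $Z=0$ unless the factor is large. Let $a\in\rr_x$ lie in this factor. Then $\Lambda\circ a=0$, so $aE\subset Z$. If $v\perp Z$, then $b(av,\cdot)=-b(v,a\,\cdot)=0$, so $av\in Z\cap K=0$. As $E/Z^\perp=Z^*$, the element $a$ comes from a tensor in $Z\otimes Z$. This tensor has sign $-\varepsilon$ because $a$ preserves $b$.
\end{proof}

\subsection{Bordered determinants.}\label{border}

Let $E$ be large. For $(\xi,x)\in\tilde\p^*$ define a form on $E$ by $\omega(z,z')=\xi(a_{z,z'})$. Regard $\Lambda$ as a matrix and put
\[
\det\begin{pmatrix}\omega+tb&\Lambda^T\\-\Lambda&0\end{pmatrix}=\sum_jP_j\,t^{d-j}.
\]
If $b$ is symmetric and $d$ is even, replace $P_d$ by the Pfaffian of this matrix at $t=0$.

The matrix depends $R'$-equivariantly on $(\xi,x)$, so the $P_j$ are $R'$-invariant. When $\Lambda$ has full rank, the determinant is a non-zero multiple of $\det((\omega+tb)|_Z)$. Hence $P_j^x\in S(\h_x)$, and $P_j\in Sy(\tilde\p)$. Let $\mathscr N$ be the set of the $P_j$ which correspond to non-linear basic polynomials. If no factor is large, put $\mathscr N=\emptyset$. Lemmas \ref{pencil} and \ref{factor} give the following.

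\begin{cor}
\begin{enumerate}
\item[(i)] For general $x$, the centre of $\h_x$ has dimension at most one. Together with the $P^x$, $P\in\mathscr N$, it generates $S(\h_x)^{\h_x}$.
\item[(ii)] For almost all $x$, the $P^x$, $P\in\mathscr N$, are algebraically independent.
\item[(iii)] Let $b$ be alternating. Exclude the orthogonal types $(n;1)$ and $(1,n;0)$ when $d$ is even. Then, for almost all $x$, no non-zero element of $\rr$ is algebraic over the $P^x$, $P\in\mathscr N$.
\end{enumerate}
\end{cor}

\section{The generic stabilizer when $k\geq2$.}\label{stab}

\subsection{}\label{generic}

Call \emph{special} the orthogonal types $(2,n;0)$, $(n,2;0)$ and $(n,1;0)$ with $n$ even.

\begin{prop}
Let $k\ge2$ and let $x$ be general. Then $\rr_x=\h_x$, unless the type is special. In the special types $\rr_x=\mathfrak z\oplus\h_x$, with $\mathfrak z$ central of dimension at most one, and $\h_x$ semisimple or zero.
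\end{prop}

\begin{proof}
Let $a=(a_1,\dots,a_k,a_W)\in\rr_x$. Let $V_i$ be the last block of maximal size.

\emph{Step 1: $a_j=0$ for $j\ne i$, unless the type is special.} If $\g$ is symplectic, $a_j$ preserves $q_{jj}$ and $q_{ji}q_{ii}^{-1}q_{ij}$. These are two general symmetric forms, so $a_j=0$. Now let $\g$ be orthogonal.

Suppose $j<i$. Then $a_j$ preserves $q_{jj}$ and the general bilinear form $q(\cdot,u_{ji}\cdot)$ on $V_j$. So it preserves a non-degenerate symmetric form $\sigma$ and two general alternating forms. Thus $a_j=0$, unless $n_j=2$, in which case $a_j\in\so(\sigma)$. If moreover $n_i$ is odd, then $a_j$ preserves the line of the general covector $q(\cdot,e)$, where $e$ spans $\ker q_{ii}$. So $a_j=0$ again.

Suppose $j>i$ and $n_i$ is even. Then $a_j$ commutes with the general endomorphism $u_{ij}q_{ii}^{-1}q_{ij}$, so it is diagonal in a fixed basis. As it preserves $q_{jj}$, the sum of any two of its diagonal entries vanishes. Thus $a_j=0$ if $n_j\ge3$. If $n_j\le2$, then $a_j$ lies in a fixed line of diagonal matrices.

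Suppose $j>i$ and $n_i$ is odd. Put $v=u_{ij}e$ and $\psi=q(e,\cdot)|_{V_j}$. As $\psi(v)\ne0$, the element $a$ kills $e$, $v$ and $\psi$. It therefore preserves $V^0=\ker(\psi\circ u_{ij})$, on which $q_{ii}$ is non-degenerate. So $a_j$ commutes with $u_{ij}(q_{ii}|_{V^0})^{-1}q_{ij}$. This is a general map $V_j\to\ker\psi$, and $v$ is a cyclic vector for it. Hence $a_j=0$.

In all cases $a_j$ lies in a space $\mathfrak t_j$ of diagonal matrices with $\dim\mathfrak t_j\le1$. This space depends only on the components of $x$ on $V_i\oplus V_j$. It is zero unless $n_i$ is even and either $n_j=2$, or $n_j=1$ and $j>i$.

If $w\ge1$, the symmetric form $g|_{V_j}$ has non-zero diagonal entries in our basis, which forces $a_j=0$. If there is a third block $V_l$, all entries of $q_{jl}$ are non-zero, so $a_j$ and $a_l$ are opposite scalars. The component of $u$ between $V_j$ and $V_l$ then forces $a_j=0$. Only the special types remain.

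\emph{Step 2: if $a_j=0$ for all $j\ne i$, then $a\in\h_x$.} Since $k\ge2$, the element $a_i$ kills a general covector $\phi$ on $V_i$, and $a_W$ kills a general vector of $W$.

If $n_i\le w$, then $q_{ii}$ and $g|_{V_i}$ are general forms of opposite signs. So $a_i$ commutes with a general element of an orthogonal Lie algebra on $V_i$. As $\phi$ is cyclic for that element, $a_i=0$.

If $n_i>w$, let $V^0=V_i$ when $q_{ii}$ is non-degenerate, and $V^0=\ker\phi$ otherwise. Then $a_W$ commutes with $y(q_{ii}|_{V^0})^{-1}y^\dagger$, a general element of $\g(W)$. As it kills a cyclic vector, $a_W=0$. In both cases Lemma \ref{factor}(ii) gives $a\in\h_x$.

In the special types, it follows that $\h_x$ is an ideal of codimension at most one in $\rr_x$. It is zero or isomorphic to $\spp_d$ with $d$ even, so it is a direct factor.
\end{proof}

\section{The structure of $Sy(\tilde\p)$.}\label{struct}

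We prove part (i) of the Theorem in types B, C, D.

\subsection{The case $k\geq2$ and the type $(n;1)$.}\label{nonmax}

Let $\mathfrak l_x$ be the centralizer of $\h_x$ in $\rr_x$. By Proposition \ref{generic}, or by Lemma \ref{factor}(ii) in type $(n;1)$, we have $\dim\mathfrak l_x\le1$ for general $x$. By Corollary \ref{border}(i), $S(\rr_x)^{\h_x}$ is generated by $\mathfrak l_x$ and the $P^x$, $P\in\mathscr N$. If $\mathfrak l_x=0$, then $\mathscr N$ satisfies (G) and (I).

Otherwise $\mathfrak l_x$ is a line depending rationally and equivariantly on $x$. It is spanned by a polynomial map $\ell:\m^*\to\rr$ with coprime coordinates. This map is unique up to a scalar and $R'$ has no non-trivial character, so $\ell$ is a covariant. Moreover $\ell(x)\ne0$ for almost all $x$.

Now either $\mathscr N$ is empty, or $b$ is alternating with $d$ odd, or $b$ is alternating and the type is special. So Corollary \ref{border} shows that $\mathscr N\cup\{\ell\}$ satisfies (G) and (I).

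\subsection{The type $(n;w)$ with $w\ge2$.}\label{max}

Put $m=\min(n,w)$ and
\[
\chi(t)=\det(q+tg),\qquad \adj(q+tg)=\sum_jA_jt^j .
\]
Let $j_0\in\{0,1\}$ satisfy $(-1)^{j_0}=\eta^n$. Let $J=\{j_0,j_0+2,\dots\}\cap[0,m-2]$ and $c=|J|$. For $j\in J$ the matrix $A_j$ has sign $\eta$, and $qA_jg=gA_jq$. Hence
\[
\theta_j=(A_jg,\ yA_jy^\dagger)\in\gl(V)\oplus\g(W)
\]
is a covariant. If $\g$ is orthogonal and $n$ is even, $A_0$ is divisible by $\Pf q$, and we replace $\theta_0$ by $\theta_0/\Pf q$.

Define $f=\det q$ for $\g$ symplectic. For $\g$ orthogonal, put $f=\Pf q$ if $n$ is even and $f=g(e,e)$ if $n$ is odd. The hypersurface $f=0$ is irreducible; recall that $w\geq3$ in the orthogonal case.

Let $E_1$ be the smaller of the spaces $V,W$ and let $E_2$ be the other. If $n=w$, take for $E_1$ the one carrying an alternating form ($q$ or the form of $W$). The \emph{small component} of an element of $\rr$ is its component acting on $E_1$. It vanishes on $\h_x$.

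\begin{lm}
For general $x$ we have $\rr_x=\h_x\oplus\bigoplus_{j\in J}\C\theta_j(x)$. For almost all $x$ the $\theta_j(x)$ are linearly independent, and one of the following holds:
\begin{enumerate}
\item[(a)] their small components are linearly independent;
\item[(b)] their small components have rank $c-1$, and $E_2$ is large with $b$ alternating and $d$ even.
\end{enumerate}
\end{lm}

\begin{proof}
\emph{The open set $f\ne0$.} If $\g$ is orthogonal and $n$ is odd, $x$ is the direct sum of its restriction to $\C e\oplus\C ye$ and of a point $x'$ of type $(n-1;w-1)$. The latter lives on the $g$-orthogonal of $e$ and the orthogonal of $ye$, and its form $q$ is non-degenerate. We have $\rr_x=\rr_{x'}$, and $\theta_j(x)$ is a non-zero multiple of $\theta_{j-1}(x')$. So we may assume that $q$ is a fixed non-degenerate form, allowing $w=2$ in the orthogonal case.

Then $y$ and $q^{-1}y^\dagger$ give maps $y_1:E_1\to E_2$ and $y_2:E_2\to E_1$. Put $\mu_1=y_2y_1\in\g(E_1)$ and $\mu_2=y_1y_2$. From
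\[
\adj(q+tg)=\chi(t)(1+tq^{-1}g)^{-1}q^{-1}
\]
we see that the $\theta_j(x)$ have the same span as the pairs $(\mu_1^{2i-1},\mu_2^{2i-1})$, $1\le i\le c=\lfloor m/2\rfloor$. For general $x$ their small components span the centralizer of $\mu_1$ in $\g(E_1)$. With Lemma \ref{factor}(ii), this gives the first assertion.

The map $y_1\mapsto\mu_1$ is a submersion where $y_1$ is injective. If $n\ne w$, this holds for almost all $x$. If $n=w$, a general point of $\det y=0$ gives a general singular element of $\spp(E_1)$, which is regular. So $\mu_1$ is regular for almost all $x$. This implies (a), unless $E_1$ is orthogonal of even dimension and $\Pf\mu_1=0$.

At a general point of this last hypersurface, $\mu_1$ is semisimple, its kernel is a plane and its other eigenvalues are simple. So the small components have rank $c-1$. Let $\pi$ be the monic polynomial of degree $c-1$ whose roots are the squares of the non-zero eigenvalues. The corresponding element of the span has $E_2$-component $y_1\pi(\mu_1^2)y_2$. This is non-zero, as $y_1$ is injective and $y_2$ is surjective. Hence (b) holds.

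\emph{The hypersurface $f=0$.} We may assume $c\ge1$, and it suffices to find one point where (a) holds. Take a direct sum of points $x_0,x_1,\dots,x_{c-1}$ and of a point with $q$ non-degenerate and $y=0$. Here $x_1,\dots,x_{c-1}$ are general of type $(2;2)$, and $x_0$ has $y$ invertible and is chosen as follows.
\begin{itemize}
\item For $\g$ symplectic, $x_0$ has type $(2;2)$ and $q$ has rank one.
\item For $\g$ orthogonal and $n$ odd, $x_0$ has type $(3;3)$ and $g^{-1}q$ is regular nilpotent.
\item For $\g$ orthogonal and $n$ even, $x_0$ has type $(2;2)$ and $q=0$.
\end{itemize}
Let $\chi_i$ be the polynomial $\chi$ of $x_i$. Then $\chi_0$ is a non-zero multiple of $t^{j_0+2}$. The other $\chi_i$ are pairwise coprime even quadratics with $\chi_i(0)\ne0$.

In the first two cases, the small component of $\sum_j\theta_jt^j$ is, on each summand $x_i$, a non-zero matrix times a polynomial. This polynomial is $t^{j_0}\chi/\chi_0$ for $i=0$ and $\chi/\chi_i$ for $i\ge1$. These $c$ polynomials are linearly independent, which gives (a).

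In the third case, $\theta_0$ is non-zero on $x_0$ and zero on the other summands, because of the division by $\Pf q$. The $\theta_j$ with $j\ge2$ are independent on $x_1,\dots,x_{c-1}$ by the same argument.
\end{proof}

If the general $\h_x$ has a non-zero centre, let $\ell$ be the covariant with coprime coordinates spanning it, as in \ref{nonmax}. Take as generators $\mathscr N$, the $\theta_j$, and $\ell$ if it exists. By equivariance $\theta_j(x)$ commutes with $\h_x$, so (G) holds.

Corollary \ref{border} shows that $\mathscr N$ and $\ell$ satisfy (I), and they involve only the large factor. In case (a) the $\theta_j(x)$ are independent modulo this factor. In case (b) there is no $\ell$, and the span of the $\theta_j(x)$ meets this factor in a line, to which Corollary \ref{border}(iii) applies. So (I) holds.

\subsection{The type $(n;0)$.}\label{abelian}

Here $\m$ is abelian and $\tilde\p=\p$. The algebra $Sy(\p)$ is polynomial by \cite{FJ} in type C, and by \cite{FL} for all maximal parabolic subalgebras in type D. It is graded by the degrees in $\rr$ and in $\m$. Choose bihomogeneous free generators. Those of degree zero in $\rr$ generate $B$, which proves (i).

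\section{The polynomial cases.}\label{pos}

We show that $B$ is polynomial for the types listed in the Theorem. For $(1^k;w)$ this is the fundamental theorem for $k$ vectors in $W$. For $(n;0)$, $B$ is $\C[\det q]$, $\C[\Pf q]$ or $\C$.

In the other cases we apply Lemma \ref{fibres} with $\rho$ an invariant $f$. We give invariants which freely generate the invariants on each level set $f=\text{const}\ne0$, and which remain independent on $f=0$. Together with $f$, they then freely generate $B$. We ignore the summands of $\m^*$ on which $R'$ acts trivially.

\subsection{The type $(n;w)$ with $w\ge2$.}

Take $f$ as in \ref{max}. By the reduction made there, the invariants on a non-zero level set are those of a group $SO_h\times Sp_l$ on $\C^h\otimes\C^l$. Taking first the $Sp_l$-invariants gives a closed subvariety of $\so_h$. So the invariants are generated by the coefficients of $t^{j_0+2},\dots,t^{j_0+2c}$ in $\chi$, with one change. If $h$ is even and $h\le l$, the last coefficient is replaced by its square root. This root is $\Pf g$ for $\g$ symplectic, and the Pfaffian of $q$ bordered by $y$ for $\g$ orthogonal.

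These $c$ functions are independent on every level set. For a non-zero level, use direct sums of general points of type $(2;2)$. For $f=0$, use the sums $x_0\oplus\dots\oplus x_{c-1}$ of \ref{max}.

\subsection{The symplectic type $(1,n;0)$, $n\ge3$.}

The group $SL_n$ acts on a symmetric form $q$, a covector $\phi$ and a vector $v$. On the non-zero level sets of $f=\det q$ we get $SO_n$ acting on two vectors. So the invariants there are generated by $q(v,v)$, $\phi(v)$ and $\adj(q)(\phi,\phi)$. They remain independent when $q$ has corank one.

\subsection{The orthogonal types $(1^h,n,1^l;w)$ with $w\leq1$.}\label{pf}

The group $SL_n$ acts on an alternating form $q$, on $r=h+2l+w$ covectors and on $s=h$ vectors. The hypotheses, which also hold in type $(n;1)$, say that
\[
1\le r\le3,\qquad s\le r,\qquad r+s\le n+1 .
\]
For $I\subset\{1,\dots,r\}$ with $|I|\le n$ and $|I|\equiv n\bmod2$, let $\Pf_I$ be the Pfaffian of $q$ bordered by the $\phi_\alpha$, $\alpha\in I$. We claim that the $\Pf_I$, the $\phi_\alpha(v_\beta)$ and the $q(v_\beta,v_{\beta'})$, $\beta<\beta'$, freely generate the invariants.

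Let $n$ be even and $f=\Pf_\emptyset$. On a non-zero level set we get $Sp_n$ acting on $r+s\le n+1$ vectors. Our other functions are their Gram entries, up to constants.

On $f=0$, let $K$ be the two-dimensional radical of $q$. Then $\Pf_{\alpha\alpha'}$ is a multiple of $\det(\phi_\alpha|_K,\phi_{\alpha'}|_K)$, and these determinants are independent since $r\le3$. If $n\ge4$ then $s\le n-2$. So the $v_\beta$ can be taken independent modulo $K$, with general Gram matrix. The values $\phi_\alpha(v_\beta)$ can then be chosen independently of the $\phi_\alpha|_K$. If $n=2$ then $s\le1$, and the generators other than $f$ do not involve $q$.

Let $n$ be odd and $f=\Pf_1$. On a non-zero level set we get $Sp_{n-1}$ acting on $r+s-1\le n$ copies of $\C^{n-1}\oplus\C$. The linear invariants are the $\Pf_\alpha$, $\alpha\ge2$, and the $\phi_1(v_\beta)$. The remaining functions are the Gram entries, up to constants and polynomials in the linear invariants. In particular our functions take all values with $\Pf_1\ne0$.

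If $r\ge2$, by symmetry they take all values with $\Pf_2\ne0$. So those other than $f$ are independent on $f=0$. If $r=1$, the only other generator is at most $\phi_1(v_1)$, and the claim is clear.

\subsection{The orthogonal types $(2,n;0)$ and $(n,2;0)$.}

Type $(2,2;0)$ is $SO_4$ acting on two vectors. In type $(2,n;0)$ with $n\ge3$, apply \ref{pf} to $SL(V_2)$, with $r=s=2$. Apart from trivial summands, the generators span the $SL(V_1)$-module $S^2\C^2$ if $n$ is even, and $S^2\C^2\oplus\C^2$ if $n$ is odd. Both modules have polynomial invariants.

In type $(n,2;0)$ with $n\ge4$ even, take $f=\Pf q_{11}$. There are four covectors on $V_1$. Their Gram matrix ranges over $\Lambda^2(V_2\oplus V_2^*)=S^2\C^2\oplus\C^3$. The $SL_2$-invariants of this space are generated by three linear forms and the Pfaffian. So our generators are three linear combinations of the $\Pf_{\alpha\alpha'}$, and $\Pf_{1234}$.

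On $f=0$, the $\Pf_{\alpha\alpha'}$ form an arbitrary decomposable bivector, which depends only on the restrictions $\phi_\alpha|_K$ for fixed $q_{11}$. The three linear forms are independent on decomposable bivectors. Finally $\Pf_{1234}$ is non-constant when $q_{11}$ and these restrictions are fixed and general.

\section{The non-polynomial cases.}\label{neg}

\subsection{Some modules which are not coregular.}\label{list}

A module for a reductive group is \emph{coregular} if its algebra of invariants is polynomial. Submodules of a coregular module are coregular. So is the slice module at a closed orbit, for the action of the stabilizer \cite{L}, \cite{S}.

We use the following consequence of the Kempf--Ness theorem, compare \cite{DK}. Let $x$ be a sum of weight vectors whose weights satisfy a linear relation with all coefficients positive. Suppose that no two of these weights in the same irreducible summand differ by a root. Then the orbit of $x$ is closed. Indeed, a suitable conjugate of $x$ under the maximal torus is orthogonal to the tangent space of its orbit. This criterion covers the points used below, apart from general elements in the isotropy modules of symmetric pairs, whose orbits are also closed.

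\begin{lm}
The following modules are not coregular, where $\dim V=n$.
\begin{enumerate}
\item[(a)] $\C^*$ with weights $1,1,-1,-1$, that is, $SO_2$ on $2\C^2$.
\item[(b)] $SO_n$ on $nV$ and $Sp_n$ on $(n+2)V$, for $n\ge2$.
\item[(c)] $SO_2\times SO_n$ on $2(\C^2\otimes V)$ for $n\ge1$, and $SO_2\times SL_2$ on $3(\C^2\otimes\C^2)$.
\item[(d)] $SO_n$ on $3\Lambda^2V$, for $n\ge3$.
\item[(e)] $SL_n$ on $S^2V^*\oplus2V^*$ and on $\Lambda^2V^*\oplus4V^*$, for $n\ge2$.
\item[(f)] $SL_n\times SL_2$ on $\Lambda^2V^*\oplus2(V^*\otimes\C^2)$, for $n\ge3$ odd.
\end{enumerate}
\end{lm}

\begin{proof}
Items (a) and (b) are classical, and (c) with $n=1$ is (a). For the rest of (c), take the slice at an isometric embedding of $\C^2$, or at an isomorphism, in the first summand. The stabilizer acts on $\C^2\otimes\C^2$ through $SO_2$, with weights $2,0,0,-2$. The weights $\pm2$ occur twice in the slice, so (a) applies. For (d), take the slice at a regular semisimple element. It contains each root twice, so (a) applies again.

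In a graded polynomial algebra, homogeneous elements which are linearly independent modulo the square of the augmentation ideal are algebraically independent. In (e) and (f) we exhibit such elements satisfying a relation. Every non-constant homogeneous invariant there transforms under $GL(V)$ by a positive power of $\det^{-1}$, which we call its weight.

For $S^2V^*\oplus2V^*$, put $D_0=\det q$ and $D_{\alpha\alpha'}=\adj(q)(\phi_\alpha,\phi_{\alpha'})$. Let $D$ be the determinant of $q$ bordered by both covectors. These have weight two and distinct multidegrees, and
\[
D_0D=D_{11}D_{22}-D_{12}^2.
\]
If $n\ge3$ there is no invariant of weight one, because a general point is fixed by a reflection. If $n=2$, weight one is spanned by $\delta=\det(\phi_1,\phi_2)$ and $D=\delta^2$, so we use $\delta$ in place of $D$.

For $\Lambda^2V^*\oplus4V^*$, the non-zero $\Pf_I$ have weight one and distinct multidegrees. They satisfy the Pfaffian identity $\sum\pm\Pf_I\Pf_{I^c}=0$, summed over complementary pairs.

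In (f), the eight $\Pf_I$ span four copies of $\C^2$. Seven of them are independent, as one sees on the level sets of $\Pf_1$. So the Pfaffian identity is their only quadratic relation. The six determinants of pairs of these four vectors therefore span a space of dimension at least five, consisting of invariants of weight two. There is no $SL_2$-invariant of weight one, since $-1\in SL_2$ acts by $-1$ there. The Pl\"ucker quadric is non-degenerate, so it gives a non-trivial relation on this space.
\end{proof}

We now take $k\ge2$ and a type not listed in the Theorem, and show that $\m^*$ is not coregular. Call a block \emph{non-trivial} if its size is at least two. If there is no such block, Lemma \ref{list}(b) applies.

\subsection{One non-trivial block.}

Let $n$ be its size. There is also a block of size one.

Suppose $w\ge2$. Take the slice at a non-degenerate form on the non-trivial block. If $\g$ is orthogonal and $n$ is odd, take instead a form of maximal rank, together with a map $y$ of rank one such that $ye$ is not isotropic. The stabilizer is the product of a special orthogonal and a symplectic group. The slice contains $V'\otimes W'\oplus2V'$, where $V'$ and $W'$ are their standard modules, both of dimension at least two. Take a further slice at a tensor of rank two which identifies a non-degenerate plane of $V'$ with one of $W'$. Its stabilizer acts on this plane through $SO_2$, so (a) applies.

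Suppose $w\le1$. For $\g$ symplectic, either $r\ge2$, or $r=s=1$ and $n=2$. In both cases (e) applies. For $\g$ orthogonal, either $r\ge4$ and (e) applies, or $r+s\ge n+2$. In the latter case take the slice at $q$ ($n$ even) or at $(q,\phi_1)$ ($n$ odd). It contains $r+s$ vectors for $Sp_n$, or $r+s-1$ vectors for $Sp_{n-1}$, so (b) applies.

\subsection{Two non-trivial blocks, $\g$ symplectic.}

Let their sizes be $n\ge m\ge2$. The slice at non-degenerate forms on them contains $2(\C^n\otimes\C^m)$ for $SO_n\times SO_m$. If $m=2$, use (c).

If $m\ge3$, take the slice at a general diagonal matrix in the first copy. The stabilizer acts on $\C^m\otimes\C^m$ in the second copy through the diagonal sign changes of determinant one. This finite group acts non-trivially. It contains no reflection, since the entries $(i,j)$ and $(j,i)$ change sign together. So the module is not coregular, by the Shephard--Todd theorem.

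\subsection{Two non-trivial blocks, $\g$ orthogonal.}

Denote two such blocks by $V_1,V_2$, in the order in which they occur. Put $\gamma=\min(n_1,n_2)$, except in the \emph{odd case}, where $n_1-n_2$ is positive and odd and we put $\gamma=n_2-1$. Write $V_i=C\oplus V_i'$ with $C=\C^\gamma$. Then $\dim V_1'$ is even. Define $x$ as follows:
\begin{itemize}
\item $u_{12}$ is the identity on $C$, and $q_{12}$ is the standard symmetric form on $C\times C$;
\item $q_{11}$ has radical $C$;
\item in the odd case $V_2'$ is a line, and $u_{12}$ and $q_{12}$ restrict on $V_1'$ to the two coordinates of a hyperbolic plane $H\subset V_1'$;
\item all other components vanish.
\end{itemize}
The orbit of $x$ is closed by the criterion in \ref{list}. The stabilizer preserves both decompositions $V_i=C\oplus V_i'$. By the determinant conditions, it acts on $C$ through $SO(C)$, and in the odd case it acts trivially on $H$ and $V_2'$.

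The components of $\m^*$ supported on $C$ form the module $2\Lambda^2C\oplus2(C\otimes C)$. The tangent space to the orbit projects into the image of $\gl(C)^2$, which is isomorphic to $2(C\otimes C)/\Lambda^2C$. So the slice contains $3\Lambda^2C$. In the odd case, the components linking $C$ to $H\oplus V_2'$ give nine copies of $C$ in $\m^*$ and six in $\rr$. So the slice also contains $3C$.

If $n_1,n_2\ge3$, then either $\gamma\ge3$ and (d) applies, or $\gamma=2$ in the odd case and (a) applies.

We may therefore assume that at most one block has size at least three. Choose $V_1,V_2$ to include a largest block. If $(n_1,n_2)=(n,2)$ with $n$ odd, use (f). Otherwise $\gamma=2$. As the type is not in the list, either $w\ge1$ or there is a third block $L$, of size at most two. The slice then contains $2(C\otimes W)$ or $4(C\otimes L)$, and (c) applies.

This completes the proof of the Theorem in types B, C, D.

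\section{Symmetric parabolic subalgebras in type A.}\label{typeA}

\subsection{The structure of $Sy(\tilde\p)$.}\label{Astruct}

We may take $\g=\gl$. This adds to $Sy(\tilde\p)$ one free variable, the identity $\mathbf 1\in\rr$. The type $(n;0)$ is treated as in \ref{abelian}, by \cite{FJ}, and we exclude it.

Write the blocks as $V_1,\dots,V_k,W,\bar V_k^*,\dots,\bar V_1^*$. A point $x$ consists of a pairing $q$ on $V\times\bar V$, maps $u,y$ on $V$ as before, and maps $\bar u,\bar y$ of the same kind on $\bar V$, where $\bar y:\bar V\to W^*$. Let $g$ be the pairing $\langle y\,\cdot,\bar y\,\cdot\rangle$.

A factor is now a pair $(E,\bar E)=(V_i,\bar V_i)$ or $(W,W^*)$ with its pairing $b$. We define $Z\subset E$, $\bar Z\subset\bar E$ and largeness as in \ref{factor}. For $z\in E$ and $\bar z\in\bar E$, let $a_{z,\bar z}$ act by $z\,b(\cdot,\bar z)$ on $E$ and by $-\bar z\,b(z,\cdot)$ on $\bar E$. Let $\h_x$ be the span of these elements for $z\in Z$, $\bar z\in\bar Z$, when the factor is large.

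Since $r\geq1$, for almost all $x$ the covectors separate the points of both radicals of $b$. So the proof of Lemma \ref{factor} applies without exception. It shows that, for almost all $x$, we have $\h_x\cong Z\otimes\bar Z$ and $b$ has corank at most one on $Z\times\bar Z$.

Border the matrix $\omega+tb$ by the two lists of linear forms, and let $P_1,\dots,P_d$ be the coefficients of its determinant. They lie in $Sy(\tilde\p)$. They satisfy (I), by the block diagonal argument of \ref{pencil} with $\dim Z_0=1$. For general $x$ we have $\h_x\cong\gl_d$, and the $P_j^x$ generate the invariants of $[\h_x,\h_x]\subset\rr'$ in $S(\h_x)$.

Let $k\ge2$, let $x$ be general and let $V_i$ be a largest block. Identify $\bar V_j$ with $V_j^*$ by $q_{jj}$. For $j\ne i$, the point $x$ gives two maps $V_j\to V_i$ and two maps $V_i\to V_j$, hence two general endomorphisms of $V_j$. So $a\in\rr_x$ acts on $V_j$ by a scalar. The maps $u$ show that it is the same scalar for all $j\neq i$. After subtracting it, Step 2 of \ref{generic} applies. Hence $\rr_x=\C\mathbf 1\oplus\h_x$, and $\mathbf 1,P_1,\dots,P_d$ satisfy (G) and (I).

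Let $k=1$, and use the notation $m$, $\chi$, $A_j$, $E_1$, $\mu_1$ of \ref{max}, with either choice of $E_1$ if $n=w$. For $0\le j\le m-2$, let $\theta_j$ act on $V$, $W$, $\bar V^*$ by $A_jg$, $yA_j\bar y^T$, $gA_j$ respectively.

If $q$ is invertible, the small components of $\mathbf 1$ and the $\theta_j$ have the same span as $1,\mu_1,\dots,\mu_1^{m-1}$. As in \ref{max}, $\mu_1$ is regular in $\gl(E_1)$ for almost all such $x$.

On $\det q=0$, take a direct sum of $m$ points of type $(1;1)$, with $g=1$ and distinct values $q_1=0,q_2,\dots,q_m$, and of a point with $q$ invertible and $y=\bar y=0$. On the $i$-th summand, the small components of $\theta_0,\dots,\theta_{m-2},\mathbf 1$ are, up to constants, the coefficients of $\prod_{l\ne i}(q_l+t)$. So they are independent.

Therefore $\mathbf 1$, the $\theta_j$ and the $P_j$ satisfy (G) and (I). This proves part (i) of the Theorem.

\subsection{Polynomiality.}

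For $(1^k;w)$ with $w\geq2$, the group $SL_w$ acts on $k$ vectors and $k$ covectors. This is coregular exactly when $k<w$.

For $k=1$ and $w\geq1$, the non-zero level sets of $f=\det q$ give $SL_n\times SL_w$ acting on $\Hom(V,W)\oplus\Hom(W,V)$. The invariants are generated by the coefficients of $t,\dots,t^m$ in $\chi$. If $n=w$, the last one is replaced by $\det y$ and $\det\bar y$. The direct sums of \ref{Astruct}, with $y$ and $\bar y$ rescaled, show that these generators stay independent on $f=0$.

For $(1,n;0)$ with $n\ge3$, the non-zero level sets of $\det q_{22}$ give $SL_n$ acting on two vectors and two covectors. The generators are $\phi(v)$, $\bar\phi(\bar v)$, $q_{22}(v,\bar v)$ and $\adj(q_{22})(\phi,\bar\phi)$. They stay independent in corank one. So $B$ is polynomial in all the listed cases.

Now let $k\ge2$, with at least one non-trivial block. Suppose that there are two, or that $w\ge2$. Taking the slice at invertible pairings $q_{ii}$ gives a submodule $\Hom(\C^n,\C^m)\oplus\Hom(\C^m,\C^n)$ for $SL_n\times SL_m$, with $n\ge m\ge2$. Its generic stabilizer is $T\times SL_{n-m}$, where $T$ is a maximal torus of $SL_m$. With two non-trivial blocks there is a second copy of this submodule, and it contains each root of $T$ twice. Otherwise there is a block of size one, which gives two copies of $\C^m$ and two of its dual. In both cases Lemma \ref{list}(a) applies.

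Finally let $w\le1$, with a single non-trivial block, of size $n$. If the type is not listed, then $r\ge2$, or $r=s=1$ and $n=2$. So $\m^*$ contains a pairing $q$ with two covectors on each side. As in Lemma \ref{list}(e), the bordered determinants satisfy
\[
D_0D=D_{11}D_{22}-D_{12}D_{21}.
\]
They have weight $(1,1)$. An invariant of weight $(1,0)$ involves only $\phi_1$ and $\phi_2$. So it exists only for $n=2$, where it is $\delta=\det(\phi_1,\phi_2)$ and $D=\delta\bar\delta$. In that case we use $\delta$ and $\bar\delta$ in place of $D$. Thus $B$ is not polynomial. This completes the proof of the Theorem. \qed

\subsection{Two remarks.}\label{rem}

Part (i) fails for the blocks $6,1,1,1,1$ in $\mathfrak{sl}_{10}$, by a phenomenon found in \cite{Y}. Here $B$ is the polynomial algebra on the six coordinates linking the blocks of size one. Let $\phi_1,\dots,\phi_4$ be the covectors on $\C^6$, and regard the $\gl_6$-component of $\xi$ as a matrix. The six determinants
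\[
\det(\phi_1,\dots,\phi_4,\phi_\alpha\xi,\phi_{\alpha'}\xi),\qquad \alpha<\alpha',
\]
lie in $Sy(\tilde\p)$ and satisfy the Pl\"ucker relation. The degree of a semi-invariant in the $\phi_\alpha$ is a multiple of six, and by \ref{fibres} those of degree zero lie in $B$. So the six determinants are independent modulo the square of the augmentation ideal, and $Sy(\tilde\p)$ is not polynomial.

The lower bound of \cite{F1} involves only dominant weights. If $k\ge2$, then $B$ contains a non-constant weight vector which does not involve $V_1$, except in the orthogonal types $(n_1,n_2;0)$ with $n_2$ odd. One can take a determinant or Pfaffian of a submatrix of $q$, or $g(e,e)$ on $V_2$. Its weight is not dominant. So, apart from these types, the bound can be attained only when $k=1$, although $Sy(\tilde\p)$ is polynomial in infinitely many further cases.

\end{document}
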